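\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}

\title{Realizability of Free Spaces with Extra Dimensions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
A free space diagram records which points of two polygonal curves are close to each other. Akitaya, Buchin, Mirzanezhad, Ryvkin and Wenk showed that, for each fixed $d\ge2$, it is \ER-complete to decide whether a given diagram comes from curves in $\R^d$. We ask whether the problem becomes easier if the curves may use more dimensions than necessary.

A realizable diagram with $N$ segments can always be realized in $\R^{N+1}$. We prove that, for every $\delta>0$, it is \ER-hard to distinguish diagrams that are realizable in $\R^4$ from realizable diagrams that need more than $N^{1-\delta}$ dimensions. Thus the minimum dimension is \ER-hard to approximate within $N^{1-\delta}$, and this exponent is optimal. For $\R^3$ and $\R^2$ we obtain the gaps $N^{1/2-\delta}$ and $N^{1/4-\delta}$, even if only the cell boundaries are given. The same three gaps hold for Distance Geometry.
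\end{abstract}

\section{Introduction}

Alt and Godau~\cite{AG} introduced the free space diagram to compute the Fr\'echet distance. Akitaya, Buchin, Mirzanezhad, Ryvkin and Wenk~\cite{ABMRW} studied the opposite task of recovering curves from a diagram. Their main result is that deciding whether such curves exist in $\R^d$ is \ER-complete for every fixed $d\ge 2$. They prove the same for free space matrices, the discrete counterpart of diagrams.

This result treats each dimension separately. For diagrams it passes from $\R^{d-1}$ to $\R^d$ with a gadget that uses up the new dimension and multiplies the size of the instance by a constant. It leaves open the possibility that every diagram of planar curves can be realized efficiently in $\R^3$, or in $\R^{\log N}$, where $N$ is the total number of segments. We show that extra dimensions do not help in this way. For diagrams of curves in $\R^4$, the problem stays \ER-hard almost up to the trivial bound of $N+1$ dimensions.

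\subparagraph*{Overview.}
Table~\ref{tab} lists the results. Our main theorem is Theorem~\ref{thm:main}. It also covers two settings that are raised for further study in~\cite{ABMRW}: only some of the cells are given or, in the first two rows of the table, only the cell boundaries are given (Corollary~\ref{cor:partial}).

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}
\hline
Realizable in & Not realizable in dimension & Remark\\\hline\hline
$\R^2$ & $N^{1/4-\delta}$ & cell boundaries suffice\\\hline
$\R^3$ & $N^{1/2-\delta}$ & cell boundaries suffice\\\hline
$\R^4$ & $N^{1-\delta}$ & optimal exponent\\\hline
\end{tabular}
\caption{Pairs of cases that are \ER-hard to distinguish, for diagrams with $N$ segments (Theorem~\ref{thm:main}) and for weighted graphs with $N$ vertices (Theorem~\ref{thm:dg}).}
\label{tab}
\end{table}

The reduction has four steps. In Section~\ref{sec:local} we rewrite a polynomial system so that it is solvable as soon as its constraints can be satisfied separately, by distributions of small support that agree on single variables. In Section~\ref{sec:vec} we obtain such distributions from vectors in $\R^r$, using a number of vectors that is nearly linear in $r$. We pass from vectors to linkages in Section~\ref{sec:dg}, and from linkages to curves in Section~\ref{sec:curves}. For the optimal exponent, about $r^2$ conditions must be imposed with about $r$ segments. We achieve this by letting single cells carry these conditions.

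We do not know whether the exponents for diagrams in $\R^2$ and $\R^3$ are optimal, and we prove no gap for free space matrices. Section~\ref{sec:discrete} shows that the last row of the table fails for matrices unless $\mathrm P=\ER$.

\subparagraph*{Related problems.}
{\bf Distance Geometry.}
Realizing a graph with given edge lengths is NP-hard in every fixed dimension~\cite{Saxe}. It is \ER-hard in the plane~\cite{Schaefer} and in every higher fixed dimension~\cite{ABMRW}. A recent preprint~\cite{OAI} states that it is NP-hard to distinguish $3$-colorable graphs from graphs that are not $c$-colorable, for every constant $c$. With unit edge lengths, this gives NP-hardness of distinguishing dimension $2$ from dimension larger than any given constant. Our linkages use three classical devices: the braced parallelogram~\cite{Kempe,KM}, the crossed parallelogram behind Kempe's reversor~\cite{Kempe}, and Lenz's pair of orthogonal circles in $\R^4$ (see~\cite{Erdos}).

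{\bf Rank Gaps.}
Chawin and Haviv~\cite{CH} prove NP-hardness of gaps between constant ranks for positive semidefinite matrix completion. Guruswami, Ren and Tang~\cite{GRT} use moment matrices to separate rank one from large rank in matrix spaces over finite fields. Like them, we extract commuting operators from a moment matrix of low rank, an idea from the flat extension theory of Curto and Fialkow~\cite{CF}. Our set of monomials is the hyperbolic cross, which Sauer~\cite{Sauer} used for Prony's method. A different kind of \ER-hard gap, in the fraction of satisfied constraints, is studied in~\cite{Stade,DHKMV}.

{\bf Discrete Tomography.}
Lemma~\ref{lem:proj} is related to the fact that few generic projections determine a large planar point set~\cite{MPS}. Its proof uses the $2$-adic valuation. Such valuations were used in discrete tomography by Gardner and Gritzmann~\cite{GG}.

\section{Preliminaries}

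\subparagraph*{Diagrams and linkages.}
Let $P$ and $Q$ be polygonal curves in $\R^d$, parameterized by arc length. They may intersect and overlap themselves. We fix the threshold $\varepsilon=1$ and call $(s,t)$ \emph{free} if $\|P(s)-Q(t)\|\le1$. A \emph{diagram} $D$ specifies the lengths of the segments of both curves and the set of free pairs. Each pair of segments, one from each curve, defines a \emph{cell}. The \emph{size} $N$ of $D$ is the total number of segments, and $\dim D$ is the least $d$ such that some curves in $\R^d$ have diagram $D$. If there is no such $d$, then $\dim D=\infty$. The two curves have $N+2$ vertices, so every realizable diagram has $\dim D\le N+1$.

A \emph{linkage} is a graph $G$ with positive rational edge lengths. A \emph{realization} maps its vertices to $\R^d$, not necessarily injectively, so that every edge has its given length. We define $\dim G$ in the same way as $\dim D$. All reductions are deterministic many-one reductions with rational output. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

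\subparagraph*{Partially full cells.}
Four free points can fix the relative position of two segments in every dimension. We may shift and reverse the parameter of a segment, and we extend segments to affine maps on $\R$.

\begin{lemma}\label{lem:cell}
Let $P(s)$ and $Q(t)$ be segments in $\R^d$ with unit speed.
\begin{enumerate}
\item If $a\ne b$ and the points $(a\pm1,a)$ and $(b,b\pm1)$ are free, then $P=Q$ as affine maps.
\item If the points $(\pm1,0)$ and $(\frac35,\pm\frac45)$ are free, then $P(0)=Q(0)$ and the segments are orthogonal.
\end{enumerate}
\end{lemma}
\begin{proof}
The only point within distance $1$ of both $P(a-1)$ and $P(a+1)$ is $P(a)$. In the first case this gives $P(a)=Q(a)$, and symmetrically $P(b)=Q(b)$. In the second case it gives $P(0)=Q(0)$. The unit directions $u,v$ of the segments then satisfy $1\mp\frac{24}{25}\ip uv\le1$, so $\ip uv=0$.
\end{proof}

\subparagraph*{Quadratic systems.}
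A \emph{constraint} consists of one or two rational polynomial equations of degree at most two, with at most seven variables in total. A \emph{quadratic system} is a finite set of constraints.

It is \ER-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution with all variables in $[\frac12,2]$~\cite{AAM}. For each variable $x$ add the equation $(x-\frac12)(2-x)=\hat x^2$ with a new variable $\hat x$. Then scale all variables by $\frac12$. We obtain a quadratic system $\Phi$ with variables $x_1,\dots,x_n$ and $m$ constraints, each a single equation in at most three variables. All real solutions of $\Phi$ lie in $[-1,1]^n$, and deciding whether one exists is \ER-hard.

We fix $\Phi$ and a power of two $r\ge4$, which will be the number of dimensions allowed. All constructions take time polynomial in $n+m+r$. The notation $\Ot(\cdot)$ hides a fixed polynomial in $n+m$ and $\log r$.

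\section{\ER-Hardness for Local Solutions}\label{sec:local}

A \emph{local solution} of a quadratic system assigns to each variable $x$ a probability measure $\mu_x$ on $\R$ with at most $r$ atoms. To each constraint it assigns a finitely supported probability measure on the real solutions of that constraint, whose marginals are the measures $\mu_x$.

In general a local solution does not imply a solution. We will add variables for linear forms in $x_1,\dots,x_n$, one of which almost determines all the $x_i$. Put $\lambda_{\tau,i}=2^{-i2^\tau}$.

\begin{lemma}\label{lem:proj}
Let $\mu_1,\dots,\mu_n$ be probability measures on $\R$ with at most $r$ atoms each, and let $T\ge1$ be an integer. There is a $\tau\in[T]$ with the following property. If $X,X'$ are jointly distributed random vectors such that $X_i$ and $X_i'$ have law $\mu_i$ for all $i$, and $\sum_i\lambda_{\tau,i}(X_i-X'_i)=0$ almost surely, then
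\[\Pr[X\ne X']\le 4n^2\log^2(2r)/T.\]
\end{lemma}
\begin{proof}
We begin with a count. \emph{For an integer $c\ge1$, a set $S$ of $s$ integers contains at most $2s\log s$ pairs whose difference is $c$ times a power of two.} Treating the residue classes modulo $c$ separately, we may assume $c=1$. For $s\ge2$, let $t$ be maximal such that all elements are congruent modulo $2^t$. Split $S$ modulo $2^{t+1}$ into parts of sizes $s_0\le s_1$. A counted pair with one element in each part has difference exactly $2^t$, so there are at most $2s_0$ of those. The count follows by induction from $2s_0\log(2s_0)+2s_1\log s_1\le2s\log s$.

The atoms span a finite-dimensional vector space over $\mathbb Q$. A suitable $\mathbb Q$-linear functional maps them injectively into $\mathbb Z$, and it preserves the rational relation in the statement. So we may assume that all atoms are integers. For a nonzero rational $z$, let $\val(z)$ be the exponent of $2$ in $z$.

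Fix $i$ and $h\ge0$. If the atoms of $\mu_i$ in a residue class modulo $2^h$ split into two nonempty classes modulo $2^{h+1}$, call the part with fewer atoms \emph{light at level $h$}, breaking ties arbitrarily. Let $w_i(h)$ be the total $\mu_i$-mass of the light parts at level $h$. There are at most $r-1$ splits, and each atom lies in at most $\log r$ light parts. Hence $w_i$ is nonzero at fewer than $r$ levels, and $\sum_hw_i(h)\le\log r$. If $\val(X_i-X_i')=h$, then one of $X_i,X_i'$ lies in a light part at level $h$. This event therefore has probability at most $2w_i(h)$.

In a vanishing sum of nonzero rationals, the least valuation occurs at least twice. So if $X\neq X'$, there are $i<j$ with $X_i\ne X_i'$, $X_j\ne X_j'$ and $\val(X_j-X_j')=\val(X_i-X_i')+(j-i)2^\tau$. Thus
\[
\Pr[X\ne X']\le\beta_\tau:=2\sum_{i<j}\sum_h\min\{w_i(h),\,w_j(h+(j-i)2^\tau)\},
\]
where $\beta_\tau$ does not depend on the joint law of $X$ and $X'$. Fix $i<j$ and put $w=w_i+w_j$. Apply the count to the sets $\{h:w(h)>\theta\}$, which have at most $2r$ elements, and integrate over $\theta>0$. This gives
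\[
\sum_{\tau}\sum_h\min\{w(h),\,w(h+(j-i)2^\tau)\}\le2\log(2r)\sum_hw(h)\le4\log^2(2r).
\]
Therefore $\sum_\tau\beta_\tau\le4n^2\log^2(2r)$, and we choose $\tau\in[T]$ with $\beta_\tau$ smallest.
\end{proof}

\begin{lemma}\label{lem:local}
We can construct a quadratic system $\Psi$ of size $\Ot(1)$ such that:
\begin{enumerate}
\item if $\Phi$ is solvable, then $\Psi$ has a solution with all values in $[-1,1]$;
\item if $\Psi$ has a local solution, then $\Phi$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=4mn^2\log^2(2r)+1$. Besides $x_1,\dots,x_n$, we use variables $y_\tau$ and $\Lambda_{\tau,i}$ for $\tau\in[T]$ and $i\in[n]$, with the constraints
\[\Lambda_{1,1}=\tfrac14,\qquad \Lambda_{\tau+1,1}=\Lambda_{\tau,1}^2,\qquad \Lambda_{\tau,i+1}=\Lambda_{\tau,i}\Lambda_{\tau,1}.\]
For each $\tau$ and each constraint $C$ of $\Phi$ we add a chain of partial sums. Let $I$ index the variables of $C$, and let $i_1,\dots,i_k$ be the remaining indices. Take new variables $s_0,\dots,s_{k-1}$ and put $s_k=y_\tau$. The first constraint of the chain says that $C$ holds and that $s_0=\sum_{i\in I}\Lambda_{\tau,i}x_i$. It has at most seven variables. The other constraints are $s_l=s_{l-1}+\Lambda_{\tau,i_l}x_{i_l}$ for $l\in[k]$. Since $\sum_i\lambda_{\tau,i}\le1$, the first assertion holds.

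Now take a local solution. By induction, the measure of $\Lambda_{\tau,i}$ is the point mass at $\lambda_{\tau,i}$. Choose $\tau$ by Lemma~\ref{lem:proj} for the measures $\mu_{x_i}$, and draw one sample $y$ from $\mu_{y_\tau}$. For each $C$, go backwards through its chain, starting from $s_k=y$. Given $s_l$, draw $(s_{l-1},x_{i_l})$ from the measure of the corresponding constraint conditioned on $s_l$. Finally draw $(x_i)_{i\in I}$ from the measure of the first constraint conditioned on $s_0$. By induction every sampled variable has its prescribed marginal.

We obtain for each $C$ a random vector $X^C$ that satisfies $C$, has the marginals $\mu_{x_i}$, and satisfies $\sum_i\lambda_{\tau,i}X^C_i=y$. Any two of these $m$ vectors differ with probability less than $1/m$. So with positive probability they all equal the first one, which then solves $\Phi$.
\end{proof}

\section{\ER-Hardness for Vector Systems}\label{sec:vec}

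The unknowns of a \emph{vector system} are vectors in a Euclidean space of unspecified dimension. There are four kinds of conditions:
\begin{itemize}
\item \emph{linear equations} $u+v=w$ and $v=cu$ with $c$ rational;
\item \emph{lengths} $\|v\|=\ell$ with $\ell>0$ rational;
\item \emph{orthogonality blocks} $A\perp B$, which require $\ip ab=0$ for all $a\in A$ and $b\in B$;
\item \emph{symmetry blocks} $(a_i,b_i)_{i\in[k]}$, which require $\ip{a_i}{b_j}=\ip{b_i}{a_j}$ for all $i,j$.
\end{itemize}
The \emph{size} of a system is the number of occurrences of unknowns. In particular, a block counts with the length of its lists, and not with its number of pairs. We freely write linear combinations with a bounded number of terms. They abbreviate auxiliary unknowns and equations.

Each system comes with an integer $R$, and a solution is \emph{bounded} if all unknowns have norm at most $R$. Whenever we exhibit a solution, a suitable $R$ can be read off the construction, independently of the solution of $\Phi$. We call a system \emph{sound} if its solvability in $\R^r$ implies that $\Phi$ is solvable.

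\begin{lemma}\label{lem:moment}
We can construct a sound system $\Sigma_1$ of size $\Ot(r)$ that consists of linear equations, symmetry blocks, and one length $\|e\|=1$. If $\Phi$ is solvable, then $\Sigma_1$ has a bounded solution in $\R^1$ with $e=1$ in which every block has entries in $[-1,1]$ and satisfies $b_i=\xi a_i$, for a number $\xi$ depending only on the block.
\end{lemma}
\begin{proof}
For a constraint of $\Psi$, let $H_K$ be the set of monomials in its variables that have at most $K$ monomial divisors. Thus $\prod x_i^{\alpha_i}\in H_K$ if and only if $\prod(\alpha_i+1)\le K$. We have $|H_K|\le K(1+\ln K)^6$, and $xH_K\subseteq H_{2K}$ for each variable $x$ of the constraint.

For every constraint, take an unknown $v_f$ for each $f\in H_{8r}$. A monomial that belongs to several constraints gets a single unknown, and $e=v_1$. For each equation $\sum c_ff=0$ of the constraint, require $\sum c_fv_f=0$. For each of its variables $x$, add the symmetry block of all pairs $(v_f,v_{xf})$ with $xf\in H_{8r}$. It says that
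\begin{equation}\label{eq:sym}
\ip{v_{xf}}{v_g}=\ip{v_f}{v_{xg}}\qquad\text{whenever }xf,\,xg\in H_{8r}.
\end{equation}
If $\Phi$ is solvable, evaluating the monomials at the solution of $\Psi$ gives the required solution in $\R^1$.

For soundness, take a solution in $\R^r$ and fix a constraint. If $x^2f\in H_{8r}$ for all $f$ in the sum, then
\begin{equation}\label{eq:shift}
\textstyle\sum c_fv_f=0\quad\text{implies}\quad\sum c_fv_{xf}=0,
\end{equation}
because $\|\sum c_fv_{xf}\|^2=\ip{\sum c_fv_f}{\sum c_fv_{x^2f}}$ by~\eqref{eq:sym}.

Go through $H_{4r}$ in graded lexicographic order $\prec$. Put $f$ into a set $B$ if all its proper divisors are in $B$ and $v_f$ is not in the span of the vectors chosen so far. Then $B$ is closed under taking divisors and $|B|\le r$. Hence $B\subseteq H_r$.

We claim that $v_f\in\operatorname{span}\{v_g:g\in B,\ g\preceq f\}$ for all $f\in H_{4r}$. This is clear if all proper divisors of $f$ are in $B$. Otherwise $f=xf'$ for a variable $x$ and some $f'\notin B$. By induction along $\prec$, we have $v_{f'}=\sum c_gv_g$, summed over $g\in B$ with $g\prec f'$. By~\eqref{eq:shift}, $v_f=\sum c_gv_{xg}$. Here $xg\in H_{2r}$ and $xg\prec f$, so the claim follows by induction.

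Let $U$ be the space with basis $(v_g)_{g\in B}$. By the claim, $A_xv_g=v_{xg}$ for $g\in B$ defines an operator $A_x$ on $U$. It is symmetric by~\eqref{eq:sym}. If $xf\in H_{4r}$, then $\ip{A_xv_f}{v_g}=\ip{v_f}{v_{xg}}=\ip{v_{xf}}{v_g}$ for all $g\in B$, and so $A_xv_f=v_{xf}$. In particular $A_xA_yv_g=v_{xyg}$ for $g\in B$, so the operators commute. Moreover $v_f=f(A)e$ for all $f\in H_{4r}$.

Take a common orthonormal eigenbasis of the operators. For each vector $u$ of this basis, put mass $\ip eu^2$ at its tuple of eigenvalues. This gives a probability measure $\mu$ with at most $r$ atoms and $\int pq\,d\mu=\ip{p(A)e}{q(A)e}$ for all polynomials $p,q$. Each equation $p=0$ of the constraint has its monomials in $H_4$, so $\int p^2d\mu=0$. Thus $\mu$ is supported on solutions of the constraint.

Finally, $\int x^jd\mu=\ip{v_{x^j}}e$ for $j<2r$, and the right side does not depend on the constraint. By polynomial interpolation, two measures on $\R$ with at most $r$ atoms each are equal if these moments agree. So we have a local solution of $\Psi$, and Lemma~\ref{lem:local} applies.
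\end{proof}

\subsection{Orthogonality}

We call a solution \emph{thin} if in each orthogonality block $A\perp B$ the set $A$ does not span the ambient space.

\begin{lemma}\label{lem:four}
We can construct a sound system $\Sigma_4$ of size $\Ot(r)$ without symmetry blocks. It always has a bounded thin solution in $\R^{2r+1}$. If $\Phi$ is solvable, it has one in $\R^2$.
\end{lemma}
\begin{proof}
Give each unknown $v$ of $\Sigma_1$ a partner $v'$. Add the two blocks $\{v\}_v\perp\{v'\}_v$ and $\{v+v'\}_v\perp\{v-v'\}_v$. They imply $\ip v{w'}=0$ and $\ip{v'}{w'}=\ip vw$ for all $v,w$. We can therefore replace each symmetry block by the equivalent block $\{a_i+b_i'\}_i\perp\{b_j-a_j'\}_j$.

Next add unknowns $g_0,\dots,g_{2r-1}$, and replace $\|e\|=1$ by $\|e+g_0\|=1$. For each of the $\log(2r)$ binary digits, add a block between the $g_j$ whose index has this digit $0$ and those whose index has this digit $1$. For each $j\geq1$ add the block $\{g_0+g_j\}\perp\{g_0-g_j\}$. Now the $g_j$ are pairwise orthogonal and of equal length. In $\R^r$ they must vanish, which proves soundness.

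In $\R^{2r+1}$, take the $g_j$ orthonormal and all $v$ and $v'$ zero. This solution is thin. If $\Phi$ is solvable, take $g_j=0$, $v=(t,0)$ and $v'=(0,t)$, where $t$ is the value of $v$ from Lemma~\ref{lem:moment}. Each left side then lies on a line spanned by $(1,0)$, $(1,1)$ or $(1,\xi)$.
\end{proof}

\begin{lemma}\label{lem:three}
We can construct a sound system $\Sigma_3$ of size $\Ot(r^2)$ without any blocks that has a bounded solution in $\R^3$ if $\Phi$ is solvable.
\end{lemma}
\begin{proof}
Replace each single condition $\ip vw=0$ of $\Sigma_4$ by the following conditions on new unknowns, for $i,j\in[2]$:
\[v=a_1+a_2,\quad w=b_{i1}+b_{i2},\quad \|a_i\|=3,\quad\|b_{ij}\|=4,\quad\|a_i-b_{ij}\|=5.\]
They imply $a_i\perp b_{ij}$, hence $a_i\perp w$, and hence $v\perp w$. Conversely, place the planar solution of $\Sigma_4$ in $\R^3$. It has $\|v\|,\|w\|\le2$. Choose $a_1,a_2$ in a two-dimensional subspace that contains $v$ and is orthogonal to $w$. Then choose $b_{i1},b_{i2}$ in the plane $a_i^\perp$, which contains $w$.
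\end{proof}

\subsection{The Plane}

The last construction needs a third dimension. In the plane we use a \emph{squaring gadget} instead, whose correctness depends on the bound $r$. We identify $\R^2$ with $\mathbb C$.

\begin{lemma}\label{lem:square}
There is a system of size $O(r^2)$ without blocks, with distinguished unknowns $e,u,w$, such that every solution in $\R^r$ satisfies $\ip ew=\|u\|^2$. For every $t\in[-1,1]$ it has a bounded solution in $\mathbb C$ with $(e,u,w)=(1,t,t^2)$.
\end{lemma}
\begin{proof}
Let $I=\{i/(2r):0\le i\le r\}$. Take unknowns $h_{j,a}$ for $-2\le j\le2$ and $a\in I$, and write $f_j=h_{j,0}$. For distinct $a,b\in I$ put
\[k_j^{ab}=\frac{1-a^2}{a-b}\,h_{j,a}+\frac{ab-1}{a-b}\,h_{j,b}.\]
We require $e=f_0$, $2u=f_1+f_{-1}$ and $4w=f_2+2f_0+f_{-2}$. For $-2\le j\le1$ and all distinct $a,b\in I$ we also require
\begin{gather*}
h_{j,a}-a\,h_{j+1,a}=f_j,\qquad \|f_j\|=\|h_{j+1,a}-a\,h_{j,a}\|=1,\\
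\|k_j^{ab}-b\,k_{j+1}^{ab}\|=\|k_{j+1}^{ab}-b\,k_j^{ab}\|=1.
\end{gather*}
Given $t$, choose $z\in\mathbb C$ with $|z|=1$ and real part $t$. Put $h_{j,a}=z^j/(1-az)$, so that
\[k_j^{ab}=\frac{z^j(z-a)}{(1-az)(1-bz)}.\]
All conditions hold because $|z-a|=|1-az|$ for real $a$. Also $|h_{j,a}|\le2$.

Now take a solution in $\R^r$. The identity $\|p-aq\|^2-\|q-ap\|^2=(1-a^2)(\|p\|^2-\|q\|^2)$ gives $\|h_{j,a}\|=\|h_{j+1,a}\|$ and $\|k_j^{ab}\|=\|k_{j+1}^{ab}\|$. Both coefficients in $k_j^{ab}$ are nonzero, so the families $(h_{j,a})_a$ and $(h_{j+1,a})_a$ have the same Gram matrix. Hence for $-2\le j\le1$ there is an orthogonal map $Z_j$ of $\R^r$ with $Z_jh_{j,a}=h_{j+1,a}$ for all $a$. It follows that $h_{j,a}=(1-aZ_j)^{-1}f_j$.

Let $V_j$ be the smallest $Z_j$-invariant subspace containing $f_j$. By Cayley--Hamilton, $V_j=\{p(Z_j)f_j:\deg p<r\}$. By partial fractions, the $r$ vectors $h_{j,a}$ with $a\ne0$ therefore span $\prod_{a\ne0}(1-aZ_j)^{-1}V_j=V_j$. For $j\le0$ we conclude that $V_{j+1}=Z_jV_j=V_j$. Moreover,
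\[aZ_{j+1}h_{j+1,a}=h_{j+1,a}-f_{j+1}=Z_j(h_{j,a}-f_j)=aZ_jh_{j+1,a}.\]
So all $Z_j$ restrict to the same orthogonal map $Z$ of the common space $V_0$, and $f_j=Z^je$. The operator $M=(Z+Z^{-1})/2$ is symmetric, with $u=Me$ and $w=M^2e$. Thus $\ip ew=\|u\|^2$.
\end{proof}

\begin{lemma}\label{lem:two}
We can construct a sound system $\Sigma_2$ of size $\Ot(r^4)$ without any blocks that has a bounded solution in $\R^2$ if $\Phi$ is solvable.
\end{lemma}
\begin{proof}
Write $\operatorname{sq}(u)$ for the unknown $w$ of a new squaring gadget attached to $e$ and $u$. Replace each of the $\Ot(r^2)$ conditions $\ip{a_i}{b_j}=\ip{b_i}{a_j}$ of $\Sigma_1$ by
\[
\operatorname{sq}\bigl(\tfrac{a_i+b_j}2\bigr)-\operatorname{sq}\bigl(\tfrac{a_i-b_j}2\bigr)
=\operatorname{sq}\bigl(\tfrac{b_i+a_j}2\bigr)-\operatorname{sq}\bigl(\tfrac{b_i-a_j}2\bigr).
\]
In $\R^r$, taking the inner product with $e$ recovers the old condition. Conversely, the solution from Lemma~\ref{lem:moment}, placed on the real axis, extends to all gadgets and satisfies the new equations.
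\end{proof}

\section{\ER-Hardness for Distance Geometry}\label{sec:dg}

\begin{lemma}\label{lem:link}
A system of size $s$ without blocks can be turned into a connected linkage with $O(s)$ edges, whose vertices include the unknowns and a vertex $o$, such that:
\begin{enumerate}
\item every realization with $o=0$, in any dimension, restricts to a solution;
\item for $d\ge2$, every bounded solution in $\R^d$ extends to a realization in $\R^d$ with $o=0$. It can be chosen in any given closed halfspace that contains $0$ and the solution.
\end{enumerate}
\end{lemma}
\begin{proof}
A length $\|v\|=\ell$ becomes an edge $ov$. We express the equations by relations of the form $q=(1-t)p+tp'$ with rational $0<t<1$. The equation $u+v=w$ says that a new vertex is the midpoint of both $u,v$ and $o,w$. For $c\notin\{0,1\}$, the equation $v=cu$ is one such relation among $o,u,v$. For $c\in\{0,1\}$ it is one with $p=p'$. To make the linkage connected, we also add the midpoint of $o$ and each unknown.

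Each relation is implemented by a braced parallelogram with new vertices $z,a,a',b,b'$. Its edges are
\begin{itemize}
\item $zp$ and $zp'$ of length $R$;
\item $za$, $a'p'$ and $a'q$ of length $(1-t)R$;
\item $ap$, $za'$, $aq$ and $bb'$ of length $tR$;
\item $zb$, $ba$, $a'b'$ and $b'q$ of length $(1-t)R/2$.
\end{itemize}
Equality in the triangle inequality forces $a=z+(1-t)(p-z)$, $a'=z+t(p'-z)$, $b=(z+a)/2$ and $b'=(a'+q)/2$. Then $b'-b$ is the average of $a'-z$ and $q-a$. All three vectors have length $tR$, so they are equal. Hence $q=a+a'-z=(1-t)p+tp'$.

Conversely, suppose the relation holds and $\|p-p'\|\le2R$. Since $d\ge2$, some point $z$ has distance $R$ from both $p$ and $p'$. So does its reflection in the midpoint of $pp'$, and one of the two lies in the given halfspace. The formulas above place the other four vertices in the triangle $zpp'$.
\end{proof}

For $d\in\{2,3\}$, let $G_d=G_d^\circ$ be the linkage obtained from $\Sigma_d$. For $\Sigma_4$ we still have to implement the blocks.

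\smallskip\noindent\textbf{Reduction description.}
We first spread out the right side of each block, which will be needed in Section~\ref{sec:curves}. Given a block $A\perp\{w_1,\dots,w_l\}$, take a new unknown $y$ and replace the block by $A\perp\{y,\,w_1+2y,\dots,w_l+(l+1)y\}$. The new block implies the old one. A bounded thin solution extends by choosing $y\perp A$ of length $2R+20$. The vectors $\pm w$, with $w$ in the new right side, then have pairwise distances at least $20$. We enlarge $R$ so that $R\ge20$ and the extended solution is bounded.

Let $A_k\perp B_k$ be the $k$th block. For each $v\in A_k$ add new unknowns $p_v^\pm$ with $p_v^+=p_v^-+2v$. For each $w\in B_k$ add new unknowns $q_w^\pm$ with $q_w^+=q_w^-+2w$. Call these two sets of unknowns $\mathcal P_k$ and $\mathcal Q_k$. Delete all blocks, and let $G_4^\circ$ be the linkage from Lemma~\ref{lem:link}, applied with a bound large enough for the points in~\eqref{eq:pos} below. Finally, obtain $G_4$ by joining all of $\mathcal P_k$ to all of $\mathcal Q_k$ with edges of length $10R$, for every $k$.

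In a realization of $G_4$, the four distances between $p_v^\pm$ and $q_w^\pm$ are equal. The alternating sum of their squares gives $\ip{p_v^+-p_v^-}{q_w^+-q_w^-}=0$. So every realization of $G_4$ yields a solution of $\Sigma_4$ in the same dimension.

Conversely, take a bounded thin solution of $\Sigma_4$ in $\R^d$ with $d\ge2$, and extend it as above. Let $e_1,\dots,e_d,\eta,\zeta$ be the standard basis of $\R^{d+2}$. Put
\begin{equation}\label{eq:pos}
\begin{gathered}
O_k=4kR\,e_1-2R(\eta+\zeta),\\
p_v^\pm=O_k\pm v+\sqrt{36R^2-\|v\|^2}\;\eta,\qquad
q_w^\pm=O_k\pm w+\sqrt{64R^2-\|w\|^2}\;\zeta.
\end{gathered}
\end{equation}
For $p\in\mathcal P_k$ and $q\in\mathcal Q_k$, the vectors $p-O_k$ and $q-O_k$ are orthogonal and have lengths $6R$ and $8R$. Hence $\|p-q\|=10R$. Call $\ip x{\eta+\zeta}$ the \emph{height} of $x$. The points $O_k$ have height $-4R$, while all unknowns have nonnegative height. By Lemma~\ref{lem:link} we obtain a realization of $G_4$ in $\R^{d+2}$ with $o=0$ in which every vertex has nonnegative height. We call such a realization \emph{standard}. For $G_2$ and $G_3$, every realization with $o=0$ in dimension at least two is called standard.

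Put $\gamma_2=\frac14$, $\gamma_3=\frac12$ and $\gamma_4=1$.

\begin{theorem}\label{thm:dg}
Let $d\in\{2,3,4\}$ and $0<\delta<\gamma_d$. For linkages $G$ with $N$ vertices, it is \ER-hard to distinguish $\dim G\le d$ from $\dim G>N^{\gamma_d-\delta}$. For $d\le3$ this holds with $O(N)$ edges. For $d=4$ it holds even if $G$ is promised to be realizable.
\end{theorem}
\begin{proof}
We use Lemmas~\ref{lem:four}, \ref{lem:three}, \ref{lem:two} and~\ref{lem:link} and the construction above. If $\Phi$ is solvable, then $G_d$ has a standard realization in $\R^d$. If not, then $\dim G_d>r$. In both cases $G_4$ has a standard realization in $\R^{2r+3}$.

We have $N=\Ot(r^{1/\gamma_d})$. Choose $r$ to be the least power of two above $(n+m)^c$, for a sufficiently large constant $c=c(\delta)$. Then $N\le r^{1/\gamma_d+\delta}$. Since $\gamma_d\le1$, this gives $N^{\gamma_d-\delta}\le r$.
\end{proof}

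For realizable linkages with $E\le N^2$ edges, the case $d=4$ gives the gap $E^{1/2-\delta}$. This exponent is optimal as well, since Barvinok~\cite{Barvinok} showed that every realizable linkage with $E\ge1$ edges has $\dim G\le\sqrt{2E}$.

\section{\ER-Hardness for Continuous Curves}\label{sec:curves}

Let $G=G_d$ and $G^\circ=G_d^\circ$. For $d\le3$ there are no blocks, and everything below that refers to a block is omitted. As in~\cite{ABMRW}, the curve $P$ walks along a linkage. We keep $Q$ away from its edges, so that their crossings are invisible in the diagram. The edges of $G$ that are not in $G^\circ$ are too many to be traversed, and they will be enforced by cells.

\smallskip\noindent\textbf{Reduction description.}
We describe two curves for a given standard realization of $G$. We then read off a diagram that does not depend on this realization.

Number the vertices $1,\dots,V$, and let $x_i$ be the position of vertex $i$. Let $S$ be $9R$ plus the total edge length of $G^\circ$, rounded up, and let $L=20VS$. Let $u_i=\cos(i/V)e_1+\sin(i/V)e_2$. The curve $P$ uses the edges of $G^\circ$ and the following segments:
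\begin{itemize}
\item for each vertex $i$, a \emph{handle} from $x_i$ to $x_i+Lu_i$;
\item for each $p\in\mathcal P_k$, a \emph{spike} of length $6R+2$ from $p$ through $O_k$;
\item for each $q\in\mathcal Q_k$, a \emph{probe} of length $7R$ from $q$ towards $O_k$.
\end{itemize}
Regard spikes and probes as pendant edges attached to $G^\circ$, and let $P$ follow a closed walk that traverses each edge twice. Each time the walk is at a vertex of $G^\circ$, including its start and end, $P$ runs along the handle and back.

The curve $Q$ uses the following segments:
\begin{itemize}
\item for each vertex $i$, a \emph{spoke} from $x_i+(L-3)u_i$ to its \emph{outer end} $x_i+10Lu_i$;
\item for each block $k$, a \emph{tail} from $O_k$ to its \emph{outer end} $O_k-10L\zeta$;
\item for each $q\in\mathcal Q_k$, a \emph{needle}, which consists of the points on the ray from $q$ through $O_k$ whose distance from $q$ lies in $[6R,8R+2]$.
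\end{itemize}
There is one piece of $Q$ for each spoke, which runs from the outer end along the spoke and back. There is also one piece for each block. It follows the tail to $O_k$, visits all needles of the block, and returns along the tail. A visit to a needle has three segments: from $O_k$ to one end, from there to the other end, and back to $O_k$. Consecutive pieces are joined by \emph{connectors}, each consisting of $80$ segments of length $L$.

The diagram $D$ has these segment lengths and the following cells.
\begin{enumerate}
\item For segments on the handle and the spoke of the same vertex, or on the probe and the needle of the same vertex, the free space is given by $|s-t|\le1$. Here $s$ and $t$ are the distances from that vertex.
\item For a segment on a spike and a segment on a needle or the tail of the same block $k$, the free space is given by $s^2+t^2\le1$. Here $s$ and $t$ are the signed distances from $O_k$.
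\item All other cells are empty.
\end{enumerate}
In each cell, $s$ and $t$ are known rational shifts or reversals of the arc length parameters. So $D$ can be computed without knowing a realization. Its size is linear in the number of edges of $G^\circ$.

\begin{lemma}\label{lem:complete}
If $G$ has a standard realization in $\R^{d'}$, then $D$ is realizable in $\R^{d'}$.
\end{lemma}
\begin{proof}
The edges of $G^\circ$ and all spikes, probes and needles lie in the ball of radius $S$ around $0$. So $P$ lies in the ball of radius $2L$, and all outer ends have norm between $9L$ and $11L$. Any two outer ends can be joined by an arc of length at most $11\pi L+2L<40L$ whose points have norm at least $9L$. Cut this arc into $40$ equal parts, and replace each part by two segments of length $L$ with the same endpoints. This is possible because $d'\ge2$. All points of the resulting connector have norm at least $8L$, so its cells are empty.

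Cells of the first kind are correct by collinearity. Cells of the second kind are correct because the two lines meet orthogonally at $O_k$, by~\eqref{eq:pos}. It remains to check that all other pairs have distance greater than $1$. For unit vectors $u,u'$ and $\rho,\rho'\ge0$ we have
\begin{equation}\label{eq:rays}
\rho\|u-u'\|\le\|\rho u-\rho'u'\|+|\rho-\rho'|\le2\|\rho u-\rho'u'\|.
\end{equation}

\emph{Spokes.} Their points have norm at least $L-3-S>S+1$, so only handles can be close to them. For $i\ne j$ we have $\|u_i-u_j\|\ge1/(2V)$. By~\eqref{eq:rays}, spoke $i$ and handle $j$ have distance at least $(L-3)/(4V)-2S>1$.

\emph{Needles and tails.} These have height at most $-2R$, whereas handles and edges of $G^\circ$ have nonnegative height. So only spikes and probes can be close to them. The spikes, probes, needles and tail of block $k$ have their first coordinate within $R$ of $4kR$, which separates different blocks.

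This leaves the probe of a vertex $q\in\mathcal Q_k$ and the segments of $Q$ in the same block. The $\zeta$-coordinate on the probe exceeds that of $O_k$ by at least $7R/8$. This separates the probe from the tail and from the parts of the needles beyond $O_k$. Any other vertex $q'\in\mathcal Q_k$ has $\|q-q'\|\ge20$, so the unit vectors from $O_k$ towards $q$ and $q'$ differ by at least $20/(8R)$. The probe stays at distance at least $R$ from $O_k$. By~\eqref{eq:rays}, its distance from the rest of the needle of $q'$ is at least $20/16>1$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose two curves in $\R^{d'}$ have the segment lengths of $D$, and every free point of $D$ is free for them. Then $G$ is realizable in $\R^{d'}$. If there are no blocks, it suffices to assume this for the free points on cell boundaries.
\end{lemma}
\begin{proof}
Fix a vertex $i$ and one segment of $Q$ that traverses its spoke. Apply the first part of Lemma~\ref{lem:cell}, with $a=L-3$ and $b=L$, to this segment and to each segment of $P$ that traverses handle $i$. The four points used lie on the cell boundary. It follows that all copies of the handle coincide. Hence all visits of $P$ to vertex $i$ take place at the same point. Since $P$ traverses every edge, these points realize $G^\circ$.

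Now let $p\in\mathcal P_k$ and $q\in\mathcal Q_k$, and consider the segment of $Q$ that traverses the whole needle of $q$. Let $O$ be its point with the parameter that corresponds to $O_k$. Apply the first part of Lemma~\ref{lem:cell} to this segment and the probe, with $a=6R$ and $b=7R$. It shows that $q$ lies on the line of the needle, at distance $8R$ from $O$. By the second part, the spike of $p$ meets this line orthogonally at $O$, and $\|p-O\|=6R$. Thus $\|p-q\|=10R$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(d,\gamma)$ be one of $(2,\frac14)$, $(3,\frac12)$ and $(4,1)$, and let $0<\delta<\gamma$. For free space diagrams $D$ of size $N$, it is \ER-hard to distinguish
\[\dim D\le d\qquad\text{from}\qquad\dim D>N^{\gamma-\delta}.\]
For $d=4$ this holds even if $D$ is promised to be realizable, in which case $\dim D\le N+1$.
\end{theorem}
\begin{proof}
Construct $D$ from $G_d$. Its size is $N=\Ot(r^{1/\gamma})$. Choose $r$ as in the proof of Theorem~\ref{thm:dg}, so that $N^{\gamma-\delta}\le r$. If $\Phi$ is solvable, then $G_d$ has a standard realization in $\R^d$, and $\dim D\le d$ by Lemma~\ref{lem:complete}. Otherwise $\dim G_d>r$, and $\dim D>r$ by Lemma~\ref{lem:sound}. The linkage $G_4$ always has a standard realization, so for $d=4$ the diagram is always realizable.
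\end{proof}

In particular, for every $\delta>0$ it is \ER-hard to approximate the minimum dimension of a realizable diagram within a factor $N^{1-\delta}$. Moreover, deciding realizability in $\R^{d(N)}$ is \ER-hard for every function with $4\le d(N)\le N^{1-\delta}$ for large $N$. Since Lemma~\ref{lem:sound} uses only free points of partially full cells, the same proof gives the following.

\begin{corollary}\label{cor:partial}
Theorem~\ref{thm:main} remains true if the curves have to match only the partially full cells, or if their free space only has to contain the given one. For $d\in\{2,3\}$ it also remains true if the free space is prescribed only on the cell boundaries.
\end{corollary}

\section{A Polynomial Time Case for Discrete Curves}\label{sec:discrete}

An $N\times N$ matrix $M$ with entries in $\{0,1\}$ is \emph{realizable} in $\R^d$ if there are points $p_i,q_j\in\R^d$ such that $M_{ij}=1$ exactly when $\|p_i-q_j\|\le1$. Its \emph{sign rank} is the least rank of a real matrix that is positive where $M$ is $1$ and negative elsewhere. Alon, Moran and Yehudayoff~\cite{AMY} proved that, for fixed $k\ge2$, every $N\times N$ matrix of VC dimension at most $k$ has sign rank $O(N^{1-1/k})$. The following direct consequence shows that diagrams and matrices behave differently once extra dimensions are allowed.

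\begin{proposition}
There is a constant $C$ such that matrices realizable in $\R^4$ can be distinguished in polynomial time from matrices that are not realizable in any dimension up to $CN^{4/5}$.
\end{proposition}
\begin{proof}
Test by exhaustive search whether the VC dimension is at most $5$. Matrices realizable in $\R^4$ pass, since balls in $\R^4$ have VC dimension $5$. If $M$ passes, then by~\cite{AMY} there are vectors $p_i,q_j$ in dimension $O(N^{4/5})$ such that $\ip{p_i}{q_j}$ is positive for $M_{ij}=1$ and negative otherwise. Scaling each of them to length $1/\sqrt2$ realizes $M$.
\end{proof}

\end{document}
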